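# Convex boundaries in JT gravity: from random polygons to α-branes with a horizon

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the positive, ultralocal boundary conditions of JT gravity that keep the boundary convex, and we quantize them at finite cutoff on every topology. They are labelled by a minimal extrinsic curvature $k_0$ and a measure on corner angles. Wormholes are absent if and only if $k_0\ge1$. The factorizing boundary conditions include some with a finite disk partition function and a black hole saddle. For a prescribed curvature profile, factorization is decided by the sign of a single eigenvalue, and an average curvature of at least one is sufficient. The wormhole amplitudes of standard JT gravity are recovered as a limit of random convex polygons.

## 1 Introduction

With asymptotic Dirichlet boundaries, the path integral of Jackiw–Teitelboim (JT) gravity [1,2] can be computed on any topology. The result is the genus expansion of a matrix integral [3], and it does not factorize. Goel, Iliesiu, Kruthoff and Yang [4] showed that this last property depends on the boundary condition. They distinguished four boundary conditions, each fixing one member of two canonical pairs. When the length $L$ and a constant extrinsic curvature $K=k$ are fixed, wormholes contribute for $0\le k<1$ and are absent for $k>1$. They called the latter boundaries α-branes. Ferrari found a similar fourfold classification in gauge theory variables [5].

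These α-branes are very rigid. Their disk amplitude is a singular distribution supported at one value of $L$, and the classical dilaton is not determined, so no horizon can be located. For a varying $K(s)$, ref. [4] treats only the disk, and only profiles that stay on one side of $K=1$. It treats mixed boundary conditions only classically.

Work at finite cutoff has concentrated on Dirichlet conditions, through the $T\bar T$ deformation [6,7], self-avoiding loops [8] and canonical quantization [9]. Ferrari has stressed that the boundary is then a self-overlapping curve, and that both the BF description and the decomposition into trumpets fail in general [10]. Other boundary conditions have been obtained by deforming the Hamiltonian [11] and by dimensional reduction [12]. A quadratic boundary term was recently related to $\phi^4$ quantum mechanics [13]. Factorization has also been achieved by adding nonlocal bulk interactions [14].

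Here we keep the bulk theory and let the boundary fluctuate at finite cutoff, subject to $K\ge0$. We find the following.

1. For any convex profile $K(s)$, corners included, we determine all hyperbolic surfaces with that boundary, and hence the amplitude on every topology. Wormholes are absent exactly when the lowest periodic eigenvalue of an associated Hill operator is non-positive. In particular, the pointwise condition $K>1$ of [4] can be weakened to $\oint K\,ds\ge L$.

2. The positive ultralocal weights on convex profiles form an infinite-dimensional family labelled by a pair $(k_0,\nu)$. Fixed $K$ is the case $\nu=0$. The trumpet of a general member is given by a one-dimensional trace formula, and it vanishes if and only if $k_0\ge1$.

3. Some of the factorizing boundary conditions have a finite disk partition function. In one example the dominant saddle is a smooth black hole with the usual near-extremal free energy, up to a shift of $S_0$.

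4. Random convex polygons reproduce the amplitudes of [3] with $\chi<0$ in an iterated limit. We also show that, once the cutoff is removed, a Gaussian component in $K$ forces the disk to be determined by the trumpet.

Our one physical input is the BF measure used in [3,4], which we take as the definition of the bulk path integral. The closest mathematical precedent for the first result is the description of surfaces with ideal boundary by Hill potentials [15]. The use of a Riccati variable to average over random potentials goes back to [16,17].

Section 2 gives the classification, section 3 treats a fixed profile, and section 4 averages over profiles. Section 5 removes the cutoff, and section 6 lists what remains open. One proof is deferred to appendix A.

## 2 A classification of boundary conditions

### 2.1 Classics

In units with $8\pi G_N=1$, consider

$$
I=-S_0\chi-\frac12\int\sqrt g\,\phi\,(R+2)+\oint ds\,f(K). \tag{2.1}
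$$

Write $ds=e\,dx$ on the boundary. Using the variation of the bulk term given in [4],

$$
\delta I=\text{EOM}+\oint dx\,\Big[(\phi+f'(K))\,e\,\delta K+(f+\phi K-\partial_n\phi)\,\delta e\Big]. \tag{2.2}
$$

At fixed $L$, stationarity requires that $\phi=-f'(K)$ and that the coefficient of $\delta e$ be a constant $E$. For convex $f$, define $W(\phi)=\min_K[f(K)+\phi K]$. The boundary conditions become

$$
K=W'(\phi),\qquad \partial_n\phi=W(\phi)-E. \tag{2.3}
$$

A boundary condition is thus a curve in the $(\phi,\partial_n\phi)$ plane. Fixed $K=k$ is the straight line $W=k\phi$. The Dirichlet condition, $f=-\phi_b(K-1)$, is a vertical line. A Laplace transform in $L$ fixes $E$ instead of $L$, and turns these two into the other two boundary conditions of [4].

### 2.2 Quantum theory

By a *profile* we mean a finite non-negative measure $d\theta=K\,ds$ on a circle of length $L$ with a marked point $s=0$. An atom of size $\alpha$ is a corner with exterior angle $\alpha$, and we require $\alpha<\pi$. We write $\Theta=\oint d\theta$.

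A quantum boundary condition assigns a weight to profiles. We call it *positive and ultralocal* if it is a family of finite positive measures $w_L$ on profiles over $(0,L]$, continuous as $L\to0$, such that $w_{L+L'}=w_L\otimes w_{L'}$ under concatenation. This is the property that $e^{-\int f(K)ds}\,\mathcal DK$ has formally.

The total mass of $w_L$ is multiplicative in $L$, so it equals $e^{-cL}$ for a boundary cosmological constant $c$. After dividing by it, $\theta(s)$ is a non-decreasing process with stationary independent increments. The Lévy–Khintchine theorem [18] says that such processes are in bijection with pairs $(k_0,\nu)$ through

$$
\big\langle e^{-\phi\Theta}\big\rangle=e^{-L\,W(\phi)},\qquad W(\phi)=k_0\phi+\int_0^\pi\nu(d\alpha)\,\big(1-e^{-\phi\alpha}\big). \tag{2.4}
$$

Here $k_0\ge0$, and $\nu$ is any positive measure on $(0,\pi)$ with $\int\alpha\,\nu(d\alpha)<\infty$. The boundary has curvature $k_0$, and corners of angle $\alpha$ are added independently at rate $\nu(d\alpha)$ per unit length. In the classical limit the function $W$ in (2.4) is the one in (2.3).

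This is the complete list of positive ultralocal convex boundary conditions. We set $c=0$ unless stated otherwise.

## 3 Fixing $K(s)$: a criterion for factorization

### 3.1 Classics

#### The holonomy and Hill's equation

Let $G$ be the universal cover of $PSL(2,\mathbb R)$, which acts simply transitively on the universal cover of the unit tangent bundle of $\mathbb H^2$. The generators

$$
P=\frac12\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad J=\frac12\begin{pmatrix}0&1\\-1&0\end{pmatrix}
$$

move a unit vector forward and turn it to the left. We orient the boundary so that the bulk is on its left. Its tangent vector $M(s)\in G$ obeys

$$
M^{-1}dM=P\,ds+J\,d\theta,\qquad U\equiv M(0)^{-1}M(L), \tag{3.1}
$$

where a corner contributes a factor $e^{\alpha J}$. Let $z=e^{2\pi J}$, which generates the centre of $G$. Let $\mathcal H\subset G$ be the open set of conjugates of $e^{bP}$ with $b>0$. For $U\in\mathcal H$, the number $b(U)$ is fixed by $\operatorname{Tr}U=2\cosh(b/2)$.

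Introduce a coordinate $u$ and a potential $V$ by

$$
ds=(1-V)\,du,\qquad d\theta=(1+V)\,du . \tag{3.2}
$$

Then $V=(K-1)/(K+1)\in[-1,1]$, a corner becomes an interval on which $V=1$, and the period of $u$ is $(L+\Theta)/2$. Each row of the matrix $M$ has the form $(\psi',\psi)$ with

$$
\psi''+V\psi=0 . \tag{3.3}
$$

This is the Hill equation of [4]. We denote by $E_0$ the lowest periodic eigenvalue of $-\partial_u^2-V$.

Let $\gamma$ be the angle from the tangent vector to the direction of a fixed point at infinity. It obeys

$$
d\gamma=\sin\gamma\,ds-d\theta . \tag{3.4}
$$

The substitution $q=\tan(\gamma/2-\pi/4)$ turns (3.4) into $q'=-q^2-V$, so $q=\psi'/\psi$ for a solution of (3.3).

**Lemma.** *$U\in\mathcal H$ if and only if $E_0>0$. In that case*

$$
b^2+\Theta^2\le L^2, \tag{3.5}
$$

*with equality only for constant $K$.*

*Proof.* A hyperbolic element of $G$ lies in $z^n\mathcal H$ for a unique $n$. The angle to either of its fixed points changes by $-2\pi n$ in one period. Zeros of $\psi$ occur at $\gamma=-\pi/2$ mod $2\pi$, where $d\gamma/du=-2$, so these values are always crossed in the same direction. Therefore $U\in\mathcal H$ if and only if (3.3) has a nowhere vanishing Floquet solution with multiplier $e^{b/2}>1$. By the oscillation theorem for Hill's equation [19], this happens exactly when zero lies below the spectrum, that is, when $E_0>0$.

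For this solution $q$ is periodic, and

$$
\oint q\,du=\frac b2,\qquad \oint q^2du=-\oint V du=\frac{L-\Theta}2 .
$$

The Cauchy–Schwarz inequality gives $b^2/4\le\frac12(L+\Theta)\cdot\frac12(L-\Theta)$. Equality requires $q$, and hence $V$, to be constant. ∎

#### A geometric construction

A *trumpet* is a hyperbolic annulus with one geodesic boundary. We allow it to have zero width when the profile is itself geodesic. Let $\mathcal M_{g,n}(\mathbf b)$ be the moduli space of hyperbolic surfaces with geodesic boundaries of lengths $b_1,\dots,b_n$.

**Theorem 1.** *Assign a profile to each boundary of a compact connected oriented surface of genus $g$ with $n\ge1$ boundaries. Up to isometries preserving the marked points, the hyperbolic metrics with these profiles are as follows.*

*(a) On the disk there is exactly one if $U=z$, and none otherwise.*

*(b) If $2g-2+n>0$, there is none unless every $U_i\in\mathcal H$. In that case each profile bounds a unique trumpet, with neck $b_i=b(U_i)$. Every metric is obtained exactly once by gluing these trumpets to a point of $\mathcal M_{g,n}(\mathbf b)$, with twists in $\mathbb R/b_i\mathbb Z$.*

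*(c) On the annulus the same holds with the two trumpets glued to each other. This requires $b_1=b_2$, and at least one profile must be non-geodesic.*

*Proof of necessity.* The universal cover of a compact hyperbolic surface with locally convex boundary develops isometrically onto a closed convex set $C\subset\mathbb H^2$ (see §§I.1.3–I.1.4 of [20]). For the disk, $C$ is compact and is determined by its boundary curve. The tangent of that curve turns once, so $U=z$.

On any other surface, compactness implies that each non-trivial deck transformation moves all points of $C$ by at least a fixed distance. Nearest-point projection onto $C$ is equivariant and does not increase distances, so the same bound holds on all of $\mathbb H^2$. Each boundary holonomy is therefore hyperbolic.

Its orbits in $C$ accumulate at both of its fixed points, so its axis lies in $C$. The set $C$ lies to the left of every geodesic tangent to its boundary. The angles to the fixed points thus stay in $[0,\pi]$ and cannot wind, which means $U_i\in\mathcal H$.

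The axes project to the simple closed geodesics homotopic to the boundaries. Cutting along them gives the stated decomposition. It is unique because these geodesics are, and because (3.1) fixes each boundary curve relative to its axis.

*Proof of existence.* We use the Klein model, in which geodesics are straight chords. Moving forward does not change the Euclidean direction of the tangent, and turning left increases it.

If $U=z$, the curve closes, and its Euclidean direction increases monotonically by $2\pi$ with jumps smaller than $\pi$. Such a plane curve is simple and bounds a convex domain. This proves (a).

Now let $U\in\mathcal H$, and let $\gamma$ be the periodic angle to either fixed point. Where $\sin\gamma<0$,

$$
\frac{d\gamma}{du}=(1-V)\sin\gamma-(1+V)<0 .
$$

A periodic solution cannot enter this region, so we may take $0\le\gamma\le\pi$. If $\gamma=0$ at some point, then (3.4) gives $\gamma\le0$ from then on. This forces $\gamma\equiv0$ and $d\theta\equiv0$. The same argument, run backwards, applies to $\gamma=\pi$. Unless the curve is the axis itself, both fixed points therefore lie strictly to the left of every tangent geodesic. Hence no tangent geodesic meets the axis.

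Choose the axis to be the horizontal diameter. Every vertical chord meets it, so the tangent is never vertical, even while it turns through a corner. The curve is then a graph that is disjoint from the axis, and by $U$-invariance it extends over the whole axis. The region between the two, divided by $U$, is a trumpet with neck $b(U)$. Gluing along geodesics of equal length produces a hyperbolic metric for any twist. This proves (b) and (c). ∎

Convexity thus removes both difficulties raised in [10]. There is no multiplicity, and the geodesics needed for the trumpet decomposition always exist.

Note that $U=z$ imposes three conditions, since *both* solutions of (3.3) must be antiperiodic. Ref. [4] infers the existence of a disk from one such solution, which is not sufficient. For example, a smooth profile with a single maximum and a single minimum bounds no disk for any $L$, by the four-vertex theorem.

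### 3.2 Quantum theory

In the BF formulation a profile fixes the connection on the boundary, and the amplitude depends on it only through $U$. The results of section 3.2 of [4], written in terms of the holonomy, are a group delta function for the disk and

$$
\frac{\delta\big(b-b(U)\big)}{2\sinh(b/2)}
$$

for the trumpet. Trumpets are glued with the measure $b\,db$ to the Weil–Petersson volumes $\mathrm{Vol}_{g,n}$.

Theorem 1 tells us which flat connections are geometries, and that each geometry is counted once. Omitting the factor $e^{S_0\chi}$, we obtain for arbitrary convex profiles

$$
Z_{\rm disk}=\delta_G(z^{-1}U),\qquad
Z_{g,n}=\mathrm{Vol}_{g,n}(\mathbf b)\prod_{i=1}^n\frac{b_i\,\mathbf 1[U_i\in\mathcal H]}{2\sinh(b_i/2)} . \tag{3.6}
$$

For the annulus, $\mathrm{Vol}_{0,2}=\delta(b_1-b_2)/b_1$. We normalize the Haar measure as the area element of $\mathbb H^2$ times the angle element. For constant $k<1$ we have $b=L\sqrt{1-k^2}$, and (3.6) reduces to the formula of [4].

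The volumes are positive. The Lemma therefore shows that **a convex profile has no wormhole amplitudes if and only if $E_0\le0$**. By (3.5), this is guaranteed whenever

$$
\oint K\,ds\ \ge\ L . \tag{3.7}
$$

This condition is not necessary. A geodesic with a single corner has $\operatorname{Tr}U=2\cosh(L/2)\cos(\alpha/2)$, so it has no wormholes as soon as $\cosh(L/2)\cos(\alpha/2)\le1$.

The vanishing statement extends to smooth non-convex boundaries with $K>-1$. Attach to such a boundary the hyperbolic collar

$$
dr^2+(\cosh r+K\sinh r)^2ds^2,
$$

which is non-degenerate for all $r\ge0$. At large $r$ the new boundary is convex, and its holonomy is conjugate to $U$. Theorem 1 then requires $U\in\mathcal H$ on every surface other than the disk. The proof of the Lemma used only $du>0$, so it still applies.

## 4 Letting $K$ fluctuate: α-branes with a horizon

### 4.1 The trumpet

Averaging (3.6) over the profiles of section 2.2 gives

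$$
Z_{g,n}=\int\prod_{i=1}^n b_i\,db_i\,T_{L_i}(b_i)\ \mathrm{Vol}_{g,n}(\mathbf b),\qquad
T_L(b)=\frac{\big\langle\mathbf 1[U\in\mathcal H]\,\delta(b-b(U))\big\rangle}{2\sinh(b/2)} . \tag{4.1}
$$

**Theorem 2.** *Consider any boundary condition $(k_0,\nu)$ and any $L>0$.*

*(a) If $k_0\ge1$, then $T_L=0$. For any product $\mathcal O$ of other boundaries, convex or smooth with $K>-1$,*

$$
\langle Z(L)\,\mathcal O\rangle=e^{S_0}Z_{\rm disk}(L)\,\langle\mathcal O\rangle \tag{4.2}
$$

*to all orders in the genus expansion.*

*(b) If $k_0<1$, then $T_L$ is non-zero and is supported in $b\le L\sqrt{1-k_0^2}$. All amplitudes of such boundaries with $2g-2+n>0$ are finite and strictly positive.*

*Proof.* Every profile has $\Theta\ge k_0L$. Inequality (3.5) then gives (a) and the bound on the support. The amplitudes are finite because $\mathrm{Vol}_{g,n}$ is a polynomial [21].

It remains to prove positivity. For any $\delta>0$, the corner angles sum to less than $\delta$ with positive probability. Indeed, there is no corner larger than $\eta$ with positive probability, while the independent sum of the smaller corners has mean $L\int_0^\eta\alpha\,\nu(d\alpha)$, which tends to zero with $\eta$. On this event $U$ is within $O(\delta)$ of $e^{L(P+k_0J)}$. For $k_0<1$ that element lies in the open set $\mathcal H$. ∎

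The trumpet can be computed from a one-dimensional problem. Let $\Phi:\mathbb R\to\mathbb R$ be the map obtained by following (3.4) once around the boundary, so that $\Phi'=\exp\oint\cos\gamma\,ds$. Define

$$
(\mathcal U_p h)(\gamma)=\Phi'(\gamma)^{\frac12+ip}\,h(\Phi(\gamma)).
$$

As in the Atiyah–Bott formula [22], the integral of its kernel along the diagonal, over one period of $\gamma$, is a sum over fixed points of $\Phi$.

Assume that $U$ is almost surely not parabolic and that $T_L$ is integrable. If $U\in\mathcal H$ there are two fixed points per period, with $\Phi'=e^{\pm b}$. They contribute

$$
\sum_\pm\frac{e^{\pm b(\frac12+ip)}}{|1-e^{\pm b}|}=\frac{2\cos pb}{2\sinh(b/2)} .
$$

Otherwise there are none.

The operators $\mathcal U_p$ multiply when boundary segments are concatenated, and different segments are independent. Their average is therefore a semigroup. Over a length $ds$, the random shift $\gamma\to\gamma-d\theta$ averages to $e^{-ds\,W(\partial_\gamma)}$ by (2.4). Thus

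$$
2\int_0^\infty db\,\cos(pb)\,T_L(b)=\operatorname{Tr}\,e^{L\mathcal A_p},\qquad
\mathcal A_p=\sin\gamma\,\partial_\gamma+\big(\tfrac12+ip\big)\cos\gamma-W(\partial_\gamma), \tag{4.3}
$$

where $\operatorname{Tr}$ is the diagonal integral just described. The classical boundary condition (2.3) appears here with $\phi$ replaced by $\partial_\gamma$.

### 4.2 The disk

The disk amplitude $\langle\delta_G(z^{-1}U)\rangle$ is singular when $\nu=0$. We now show that corners remove the singularity. Let $0\le k_0\le1$, and let $\nu$ have a density $\nu(\alpha)\le\nu_{\max}$ with total mass $|\nu|$.

The boundary is then a polygon whose edges have curvature $k_0$. Expanding in the number of corners, $Z_{\rm disk}=e^{-|\nu|L}\sum_n Z_n$, with

$$
Z_n(L)=\frac Ln\int\prod_{i=1}^n d\ell_i\,d\alpha_i\,\nu(\alpha_i)\ \delta\Big(L-\sum_i\ell_i\Big)\,
\delta_G\Big(z^{-1}\prod_i e^{\ell_i(P+k_0J)}e^{\alpha_iJ}\Big).
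$$

The factor $L/n$ comes from the position of the marked point. An arc with $k_0\le1$ never closes, so $n\ge2$, and $n\ge3$ if $k_0=0$.

Set $\omega=\sqrt{1-k_0^2}$. The endpoints of an edge of length $\ell$ are at distance $r$, where

$$
\cosh r=1+\frac{\cosh\omega\ell-1}{\omega^2}.
$$

The area element at the next vertex is therefore $d^2x=\omega^{-1}\sinh(\omega\ell)\,d\ell\,d\alpha$. We change variables to the vertices $x_i$, hold $x_1$ fixed, and average over rotations about it. This gives

$$
Z_n(L)=\frac{L}{2\pi n}\int_{\rm convex}d^2x_2\cdots d^2x_n\ \delta\Big(L-\sum_i\ell_i\Big)\prod_{i=1}^n\frac{\omega\,\nu(\alpha_i)}{\sinh\omega\ell_i}. \tag{4.4}
$$

For $n=2$ this equals $L\,\omega\,\nu(\alpha)^2/(4\sinh\frac{\omega L}2)$, where $\alpha$ is the corner angle of the symmetric lens. At $k_0=1$ it is $\frac12\nu(\alpha)^2$ with $\alpha=2\operatorname{arccot}(L/4)$.

For $n\ge3$, we drop the convexity constraint and bound $\nu$ by $\nu_{\max}$. The Laplace transform is then bounded by the $n$-fold convolution of the radial function $\sigma=e^{-E\ell}\omega/\sinh\omega\ell$ on $\mathbb H^2$. This function satisfies

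$$
\|\sigma\|_1=\frac{2\pi}E,\qquad \|\sigma\|_{3/2}^{3/2}\le2\pi\int_0^\infty\ell^{-1/2}e^{-3E\ell/2}d\ell<\infty .
$$

Young's inequality gives

$$
\int_0^\infty\frac{dL}{L}\,e^{-EL}Z_n(L)\ \le\ \frac{\nu_{\max}^n}{2\pi n}\,\|\sigma\|_{3/2}^3\Big(\frac{2\pi}{E}\Big)^{n-3}. \tag{4.5}
$$

The sum over $n$ converges for $E>2\pi\nu_{\max}$. Moreover, $\sum_i\ell_i$ is a non-constant analytic function of the vertices, so no $Z_n$ has a singular part in $L$. Hence $Z_{\rm disk}(L)$ is an ordinary locally integrable function with a convergent Laplace transform.

For $k_0=1$ and $\nu>0$, the $n=2$ term shows that it is positive for every $L$. These boundaries are α-branes in the sense of [4,23], with a finite non-zero eigenvalue.

### 4.3 A black hole that factorizes

Take

$$
k_0=1,\qquad \nu(\alpha)=\rho\,e^{\phi_*\alpha},\qquad c=-|\nu|,\qquad \phi_*>0 .
$$

A boundary with $n$ corners then has weight $\rho^n\exp\big[\phi_*\oint(K-1)ds\big]$. This is the standard Gibbons–Hawking weight, restricted to convex polygons with horocyclic edges. By Theorem 2 it factorizes exactly, and by (4.5) its disk amplitude is finite.

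The rest of this subsection is a saddle-point analysis at large $\rho$, where the corners are small and numerous. Including $c$, and dropping terms of order $e^{-\pi(\phi-\phi_*)}$, we have $W=\phi-\rho/(\phi-\phi_*)$. Its Legendre transform is

$$
f(K)=-\phi_*(K-1)-2\sqrt{\rho\,(K-1)},\qquad K\ge1 . \tag{4.6}
$$

This function is convex and decreasing. By Jensen's inequality, $\oint f\,ds\ge Lf(\Theta/L)$. On the disk the area is $A=\Theta-2\pi$, and the isoperimetric inequality $L^2\ge4\pi A+A^2$ gives $\Theta\le\sqrt{L^2+4\pi^2}$. Both bounds are saturated by the round circle, which is therefore the global minimum of the action.

On this circle (2.3) fixes the boundary value of the dilaton, and with it the whole bulk solution:

$$
K=\sqrt{1+\frac{4\pi^2}{L^2}},\qquad \phi_b=\phi_*+\sqrt{\frac{\rho}{K-1}},\qquad
\phi=\phi_h\cosh r,\qquad \phi_h=\frac{2\pi\phi_b}{LK}. \tag{4.7}
$$

Here $r$ is the distance from the centre. The dilaton has its minimum at $r=0$, so this is the Euclidean black hole. Its free energy follows from $\log Z\simeq S_0-Lf(K)$:

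$$
\log Z\simeq S_0+\phi_*\big(\sqrt{L^2+4\pi^2}-L\big)+2\sqrt{\rho L\big(\sqrt{L^2+4\pi^2}-L\big)} . \tag{4.8}
$$

Using $f'=-\phi_b$, we find the entropy $(1-L\partial_L)\log Z=S_0+2\pi\phi_h$, which is the Bekenstein–Hawking value. At large $L$,

$$
\log Z\simeq S_0+2\pi\sqrt{2\rho}+\frac{2\pi^2\phi_*}{L}. \tag{4.9}
$$

This is the near-extremal result of [2] with a shifted $S_0$. The absence of a horizon found in [4] is therefore a property of fixing $K$ sharply, and is not required for factorization.

## 5 Removing the cutoff: the Schwarzian and the matrix integral

Set $s=\tau/\varepsilon$, $L=\beta/\varepsilon$ and $\theta-s=2\varepsilon Y(\tau)$. After conjugation by a constant diagonal matrix, (3.1) becomes

$$
M^{-1}dM=N_+\,d\tau+N_\varepsilon\,dY,\qquad N_\varepsilon=N_-+\varepsilon^2N_+,\qquad N_\pm=J\pm P . \tag{5.1}
$$

At $\varepsilon=0$ this is Hill's equation in $\tau$ with potential $V=dY/d\tau$, which is half the Schwarzian derivative. Any smooth $V$ gives a convex boundary for small $\varepsilon$, so (3.6) holds with no restriction on the sign of $V$.

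Writing $M=\tilde M e^{YN_\varepsilon}$ gives

$$
\tilde M^{-1}\partial_\tau\tilde M=e^{YN_\varepsilon}N_+e^{-YN_\varepsilon}.
$$

Thus $U$ depends continuously on $\varepsilon$ and on $Y$ in the uniform norm, and it is defined for rough $Y$ as well. At $\varepsilon=0$, the positive ultralocal boundary conditions are those for which $Y$ is an arbitrary Lévy process.

### 5.1 From polygons to the Schwarzian

Take geodesic polygons, $k_0=0$, with

$$
\nu(\alpha)=\frac{1+2\varepsilon^2m}{a^2}\,e^{-\alpha/a},\qquad a=\frac{\varepsilon^3}{2\mu}. \tag{5.2}
$$

As $\varepsilon\to0$, the process $Y$ has mean $m\tau$ and variance $\tau/4\mu$, and its jumps shrink to zero. By the functional central limit theorem it converges to Brownian motion with drift, so $U$ converges in law.

For $2g-2+n>0$, the amplitude (3.6) is a bounded function of the $U_i$. It is continuous away from the boundary of $\mathcal H$, and that boundary has probability zero in the limit because the limiting law has a density (appendix A). All these amplitudes therefore converge to those of the Gaussian weight

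$$
\exp\Big[-2\mu\int(V-m)^2d\tau\Big].
$$

For $m=\phi_r/2\mu$, this is the Schwarzian weight $e^{\phi_r\int{\rm Sch}}$ multiplied by the double-trace factor $e^{-\frac\mu2\int{\rm Sch}^2}$. It is the mixed boundary condition discussed classically in section 6.4 of [4].

The argument leading to (4.3), applied to $dq=-q^2d\tau-dY$, gives

$$
\mathcal A_p=\frac1{8\mu}\partial_q^2-(q^2+m)\partial_q-(1+2ip)q .
$$

Conjugating by $e^{4\mu(q^3/3+mq)}$ turns this into $\frac1{8\mu}\partial_q^2-2\mu(q^2+m)^2-2ipq$. Hence

$$
T(b)=\int\mathcal Dq\ \delta\Big(b-2\int q\,d\tau\Big)\exp\Big(-2\mu\int\big[\dot q^2+(q^2+m)^2\big]d\tau\Big), \tag{5.3}
$$

where the integral is over periodic paths, normalized as a quantum mechanical trace. We claim no novelty for the purely Gaussian amplitudes. This change of variables is due to Cambronero and McKean [17], and the quartic quantum mechanics was obtained in JT gravity in [13]. We need (5.3) as an intermediate step.

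Let $\phi_r>0$ and $\Omega=\sqrt{\phi_r/\mu}$. Write $q=b/2\beta+\eta$ with $\int\eta\,d\tau=0$, and separate the harmonic part of the action. Then

$$
T(b)=\frac{e^{-\beta\phi_r^2/2\mu}}{2\sinh(\beta\Omega/2)}\ \sqrt{\frac{\phi_r}{2\pi\beta}}\,e^{-\phi_rb^2/2\beta}\ \Big\langle e^{-2\mu\int(\eta+b/2\beta)^4d\tau}\Big\rangle_0 , \tag{5.4}
$$

where $\langle\cdot\rangle_0$ is the harmonic average over $\eta$.

As $\mu\to0$, the Gaussian process $\mu^{1/4}\eta$ has limiting variance $1/(8\sqrt{\phi_r})$, and its correlation time $1/\Omega$ tends to zero. The last exponent in (5.4) therefore converges in probability to $-3\beta/(32\phi_r)$. Since $\operatorname{Re}(x+iy)^4\ge-8y^4$, the integrand is uniformly bounded when $b$ lies in a horizontal strip. Dominated convergence gives, for every complex $b$,

$$
\lim_{\mu\to0}e^{\beta E_{\rm ct}}\,T(b)=\sqrt{\frac{\phi_r}{2\pi\beta}}\,e^{-\phi_rb^2/2\beta},\qquad
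E_{\rm ct}=\frac{\phi_r^2}{2\mu}+\frac\Omega2+\frac{3}{32\phi_r}. \tag{5.5}
$$

This is the trumpet of [3], including its normalization, and $E_{\rm ct}$ is a local counterterm. The Gaussian factor in (5.4) also dominates the gluing integrals. So, taking $\varepsilon\to0$ and then $\mu\to0$, **random convex polygons reproduce every amplitude of [3] with $\chi<0$**.

### 5.2 Matrix integral interpretation

In the Schwarzian theory, the disk can be obtained by continuing the trumpet to $b=2\pi i$. The α-branes of section 4 violate this rule, since their trumpet vanishes and their disk does not. A Gaussian component restores it.

**Theorem 3.** *Let $\varepsilon=0$. Let $Y$ be the sum of a drift, a Brownian motion with non-zero variance, and an independent compound Poisson process with bounded jumps of either sign. Then $T(b)$ extends analytically to $|\operatorname{Im}b|<2\pi$, and*

$$
Z_{\rm disk}=\frac1{2\pi}\lim_{y\to2\pi^-}\partial_yT(iy). \tag{5.6}
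$$

The proof is in appendix A.

In the Gaussian case with $\phi_r>0$, (5.4) shows that $T$ is entire, with Gaussian decay in every horizontal strip. Its Fourier transform $F(p)=\operatorname{Tr}e^{\beta\mathcal A_p}$ then decays faster than any exponential, and (5.6) becomes

$$
T(b)=\int_0^\infty\frac{dp}{\pi}\cos(pb)\,F(p),\qquad
Z_{\rm disk}=\int_0^\infty\frac{dp}{2\pi^2}\,p\sinh(2\pi p)\,F(p). \tag{5.7}
$$

These are the trumpet and disk of the operator $\operatorname{Tr}F(\sqrt{2H})$ in the matrix integral of [3], with $H$ normalized as for $\phi_r=1$. Inserting (5.5) in (5.6) gives

$$
Z_{\rm disk}=\frac{\phi_r^{3/2}}{\sqrt{2\pi}\,\beta^{3/2}}\,e^{2\pi^2\phi_r/\beta},
$$

the Schwarzian disk with the normalization of [3]. This is a check of the measure used in (3.6).

## 6 Discussion and future directions

Among positive ultralocal convex boundary conditions, factorization depends on one number, $k_0$. The corner measure $\nu$ does not affect it and can be used to shape the thermodynamics. For $k_0\ge1$ there is no connected geometry to sum over, so the same conclusion holds with matter coupled only to the metric. Several questions remain open.

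**Non-convex boundaries.** For $K>-1$ we showed that $E_0\le0$ still excludes wormholes. The existence part of Theorem 1 does not extend, because a concave boundary can cross its neck. For $K<-1$ the collar argument fails as well. In particular, we have not solved the unrestricted Dirichlet problem of [10].

**The disk.** We proved that the disk amplitude is finite only for $k_0\le1$ and bounded corner densities. In the polygon limit (5.2), we proved convergence of the amplitudes with $\chi<0$. Convergence of the disk would require a local limit theorem for the density of $U$ at $z$.

**Microstates.** The entropy in section 4.3 is a saddle-point quantity. We do not claim that $Z(L)$ is the trace of $e^{-LH}$ on a Hilbert space, and (4.6) is a higher-derivative action. It would be interesting to find out whether any factorizing boundary condition has such an interpretation, and whether (4.2) survives effects beyond the genus expansion.

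## A The disk from the trumpet

We prove Theorem 3 by continuing the probability density of $\Delta=\operatorname{Tr}U$ from hyperbolic to elliptic holonomies.

### A.1 Analytic continuation

Write $V=V_0+\lambda$, where $V_0$ has zero mean. Conditionally on $V_0$ and on the jumps, $\lambda$ is Gaussian, with a real mean and a fixed variance $v>0$. Call its density $\mathcal G$.

As $\lambda$ increases from $-\infty$ to the first antiperiodic eigenvalue, $\Delta$ decreases from $+\infty$ to $-2$ [19]. On this first branch $U$ passes through $\mathcal H$ and then through the conjugates of $e^{yJ}$ with $0<y<2\pi$. Let $\lambda(\Delta)$ be the inverse function. The probability density of $\Delta$ on the first branch is

$$
D(\Delta)=\big\langle-\lambda'(\Delta)\,\mathcal G(\lambda(\Delta))\big\rangle,\qquad D\big(2\cosh\tfrac b2\big)=2T(b). \tag{A.1}
$$

We use the theorem of Marchenko and Ostrovskii, which also holds for potentials with a square-integrable primitive [24]. It states that $\Delta=2\cos k(\lambda)$, where $k$ maps the upper half-plane conformally onto the first quadrant with vertical slits at $\operatorname{Re}k\in\pi\mathbb N$.

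The half-strip $0<\operatorname{Re}k<\pi$ contains no slit, and $2\cos k$ maps it bijectively onto the lower half-plane. By Schwarz reflection, $\lambda(\Delta)$ extends to an analytic function on $\mathbb C\setminus(-\infty,-2]$. This function is injective because it is a branch of an inverse.

Next we bound it independently of $V_0$. Variation of constants gives

$$
\partial_\lambda\Delta=-\int_0^\beta\xi_\tau(\tau+\beta)\,d\tau,
$$

where $\xi_\tau$ is the solution that vanishes at $\tau$ with unit slope. At $\Delta=2$ there is a positive periodic solution $\psi$, and

$$
\xi_\tau(\tau')=\psi(\tau)\psi(\tau')\int_\tau^{\tau'}\psi^{-2}.
$$

Therefore

$$
|\lambda'(2)|=\Big(\int_0^\beta\psi^2\int_0^\beta\psi^{-2}\Big)^{-1}\le\beta^{-2}.
$$

By Koebe's distortion theorem, $|\lambda'(\Delta)|$ and $|\lambda(\Delta)-\lambda(2)|$ are bounded on each compact subset of the slit plane by a constant times $|\lambda'(2)|$.

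Since $\lambda(2)$ is real, $\operatorname{Im}\lambda$ is bounded there too. Also

$$
|\mathcal G(\lambda)|\le(2\pi v)^{-1/2}e^{(\operatorname{Im}\lambda)^2/2v}.
$$

The expression averaged in (A.1) is thus analytic and locally bounded, uniformly in the randomness, so $D$ is analytic on the slit plane. It follows that $T$ is analytic for $|\operatorname{Im}b|<2\pi$, and that $2T(iy)$ is the density of $\Delta$ on the class of $e^{yJ}$.

### A.2 The limit $y\to2\pi$

The law of $U$ has a smooth density $\varrho$, whose derivatives decay faster than any power of the matrix norm $\|U\|$. Between jumps, this follows from Hörmander's theorem and the estimates of [25], because $N_-$ and its repeated commutators with $N_+$ span the Lie algebra. The bounds grow only as an inverse power of the elapsed time. With $N$ jumps there is a jump-free interval of length at least $\beta/(N+1)$, and the remaining factors in $U$ have finite moments of all orders. The bounds therefore survive the Poisson average.

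The last step is Harish-Chandra's limit formula [26], which we derive to fix its constant. Write

$$
U=w_0+w_1\sigma_z+w_2\sigma_x+iw_3\sigma_y .
$$

Our Haar measure is $16\,\delta(w_0^2+w_3^2-w_1^2-w_2^2-1)\,d^4w$. The class of $e^{yJ}$ is the sheet

$$
w_0=\cos\frac y2,\qquad w_3=\sqrt{a^2+w_1^2+w_2^2},\qquad a=\sin\frac y2 .
$$

With $\varphi$ the polar angle in the $(w_1,w_2)$ plane,

$$
2T(iy)=4\int\frac{dw_1dw_2}{w_3}\,\varrho=4\int_a^\infty dw_3\int_0^{2\pi}d\varphi\ \varrho . \tag{A.2}
$$

Near $y=2\pi$, the angular integral is a smooth function of $w_3$, of $w_0=-\sqrt{1-a^2}$, and of $w_1^2+w_2^2=w_3^2-a^2$. It depends on $a$ only through $a^2$. As $a\to0$, only the lower limit contributes to the $a$-derivative, and there $U\to z$.

Hence $\partial_aT\to-4\pi\varrho(z)$. Since $da/dy\to-\frac12$ and $Z_{\rm disk}=\varrho(z)$, we obtain (5.6). ∎
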